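# An exact time-convolutionless stochastic Schrödinger equation with polynomial cost for thermal relaxation and energy transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-convolutionless stochastic Schrödinger equation describes a non-Markovian open system at Markovian cost, but only through third order in the system–bath coupling. We construct a time-local scheme, driven by the same coloured noise, that is exact at any coupling. Copies of the wave function receive random kicks and are averaged on a hierarchy of time scales. We prove that the cost is polynomial in the time $T$ if the bath correlations decay at least as $t^{-2}$, and that it is $T^{2+o(1)}$ if they have a finite first moment. A jump process for the noise then gives normalised wave functions that reproduce the exact state to trace-norm error $\varepsilon$ with $\mathrm{poly}(T,1/\varepsilon)$ vector operations, whatever the dimension of the system. For Ohmic baths at non-zero temperature this replaces a quasi-polynomial bound by a polynomial one. Under a decay bound $t^{-2+\kappa}$ with $\kappa>0$, the problem becomes as hard as quantum computation.

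## 1. Introduction

The density operator of an open system with $d$ states has $d^2$ entries, whereas a wave function has $d$. This is the attraction of a stochastic Schrödinger equation (SSE). For a bath with memory, however, the exact SSE contains a functional derivative with respect to the earlier noise [1, 2], and some way of closing it has to be found.

Biele, Timm and D'Agosta [3] studied a time-convolutionless SSE (TCLSSE), due to Strunz and Yu [4], in which the memory is replaced by an operator computed in advance. They showed that it agrees with the second-order non-Markovian master equation through third order in the coupling $\lambda$, and applied it numerically to thermal relaxation and energy transport. Its error is of order $\lambda^4$ at fixed time, and no bound is given for long times or strong coupling.

Exact stochastic equations are known [5, 6], but their sampling error grows exponentially with time [7]. The hierarchy of pure states [8] is exact before truncation. Zhang and Cai [9] proved convergence for a generalisation of it, with constants that also grow exponentially with time. For density operators, Agerskov and Nathan [10] obtained time-local equations whose residual is exponentially small at weak coupling.

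At arbitrary coupling, the best cost bounds known to us come from auxiliary modes. Vilkoviskiy and Abanin [11] obtained a bond dimension $T^4/\varepsilon^2$ for a spin in an Ohmic bath at zero temperature. Trowbridge [12, theorem 9] treats systems of fixed dimension in bosonic baths with piecewise analytic spectra. His running time is $2^{O(\log^3(T/\varepsilon))}$ in general, and polynomial for gapped baths at zero temperature.

Here we obtain a polynomial cost from a bound on the modulus of the bath correlation function. We need no analyticity, gap or weak coupling. Section 2.1 gives the exact time-local scheme. Section 2.2 shows how to generate the noise so that the wave functions can be normalised. Section 2.3 treats thermal relaxation of small systems and shows that the decay condition is sharp. Section 3 turns to energy transport.

Several ingredients are borrowed. Sampling bath contractions is the basis of real-time diagrammatic Monte Carlo [13]. Cancelling phases on successively longer time scales is the idea of multilevel blocking [14], for which algebraic scaling was supported by numerics and a scaling argument. Averaging over all combinations of independent samples is known as a product-form estimator [15]. The jump rates of section 2.2 are those of Bell [16, 17], which were applied to open systems in [18]. Sampling a state from approximate amplitudes is in the spirit of [19]. The new elements are the tree of overlapping time windows, the bound on its second moment, and the error bound for the noise process.

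## 2. Method

### 2.1. An exact time-convolutionless stochastic Schrödinger equation

The system has a piecewise continuous Hamiltonian $H(t)$ and is coupled to the bath by

$$H_{\rm int}=\sum_{a=1}^r S_a\otimes B_a ,\qquad \|S_a\|\le 1,$$

with Hermitian $S_a$ and $B_a$. We set $\hbar=1$ and absorb $\lambda$ into $B_a$. The initial state is $|\psi_0\rangle\langle\psi_0|\otimes\rho_B$. The bath is Gaussian with zero mean, so it enters only through $c_{aa'}(t,s)=\mathrm{Tr}[\rho_B B_a(t)B_{a'}(s)]$. We take $c$ to be Lipschitz continuous, or piecewise constant on a time grid.

Let $k$ be an envelope, $\sum_{a,a'}|c_{aa'}(t,s)|\le k(t-s)$ for $0\le s<t\le T$, and define

$$\Gamma=\int_0^\infty k(u)\,du,\qquad A=\sup_{u>0}\,u\int_u^\infty k(u')\,du',\qquad m=\int_0^\infty u\,k(u)\,du. \tag{1}$$

We assume that $\Gamma$ and $A$ are finite. This holds if $k$ is bounded and $k(u)=O(u^{-2})$. The first moment $m$ may be infinite. We write $\tau=\max(1,\Gamma T)$.

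As in [3], $\gamma$ is a centred complex Gaussian noise with

$$\mathbb E[\gamma_a(t)\gamma_{a'}(s)]=0,\qquad \mathbb E[\gamma_a^*(t)\gamma_{a'}(s)]=c_{aa'}(t,s). \tag{2}$$

The only differential equation that we solve in this section is

$$i\frac{d\psi}{dt}=\Big(H(t)+\sum_a\gamma_a(t)S_a\Big)\psi . \tag{3}$$

This is the TCLSSE without its memory operator. We restore the memory by *kicks*: the kick $(s,a)$ replaces $\psi$ by $S_a\psi$ at time $s$.

We measure cost in *vector operations*. One operation integrates (3) over a time of at most $1/\Gamma$, applies one $S_a$, or rescales, copies or adds a vector. A Markovian trajectory takes $O(\tau)$ such operations.

**The exact wave function.** A *line* $\xi$ is a pair of kicks $(s,a')$ and $(t,a)$ with $s<t$. Its weight is $w(\xi)=-c_{aa'}(t,s)$. For a bounded function $V$ of finite lists of kicks and an integrable weight $v$, put

$$(\mathcal E_vV)[J]=\sum_{n\ge0}\frac1{n!}\int d\xi_1\cdots d\xi_n\;v(\xi_1)\cdots v(\xi_n)\,V[J,\xi_1,\dots,\xi_n],$$

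where the integrals include the sums over indices. The binomial theorem and the triangle inequality give

$$\mathcal E_v\mathcal E_{v'}=\mathcal E_{v+v'},\qquad \sup_J\|(\mathcal E_vV)[J]\|\le e^{\int|v|}\sup_J\|V[J]\|. \tag{4}$$

Let $V_t[J]$ be the solution of (3) at time $t$, started from $\psi_0$ and subjected to the kicks in $J$. Define $\phi_t[J]=(\mathcal E_wV_t)[J]$, with the lines restricted to $[0,t]$, and write $\phi_t=\phi_t[\varnothing]$. The norm of $\phi_t[J]$ is at most $\exp(\Gamma T+\sum_a\int|\gamma_a|)$. This bound has finite moments of all orders, which justifies the exchanges of limits below.

The exact reduced density operator is [1]

$$\rho(t)=\mathbb E\,|\phi_t\rangle\langle\phi_t| . \tag{5}$$

Indeed, apply Wick's theorem to the Dyson series of $\rho(t)$. Contractions within the ket or within the bra are the lines. Contractions between ket and bra are produced by the average (2).

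We need the following stability property, valid for every list $J$:

$$\mathbb E\|\phi_t[J]\|^2\le1,\qquad \mathbb E\|\phi_t\|^2=1. \tag{6}$$

To prove it, differentiate the series. Between the kicks of $J$,

$$i\partial_t\phi_t[J]=H\phi_t[J]+\sum_aS_a\big(\gamma_a(t)+\mathcal D_a\big)\phi_t[J], \tag{7}$$

where

$$\mathcal D_a\phi_t[J]=-i\sum_{a'}\int_0^t ds\;c_{aa'}(t,s)\,\phi_t[J,(s,a')]. \tag{8}$$

Fix $a$ and $t$, and let $\sigma_a^2=c_{aa}(t,t)$. If $\sigma_a=0$, the corresponding term in (7) vanishes. Otherwise write

$$\gamma=\gamma^\perp+z\,e,\qquad z=\gamma_a(t)/\sigma_a,\qquad e_{a'}(s)=c_{aa'}(t,s)/\sigma_a. \tag{9}$$

By (2), $z$ is independent of $\gamma^\perp$ and has the law $\nu(dz)=e^{-|z|^2}d^2z/\pi$. The vector $\phi_t[J]$ is an entire function of $z$ of exponential type, and $\gamma_a(t)+\mathcal D_a=\sigma_a(z+\partial_z)$.

On such functions, $z$ and $\partial_z$ are adjoint with respect to $\nu$. The generator in (7) is therefore symmetric, and $\mathbb E\|\phi_t[J]\|^2$ is constant between kicks. A kick cannot increase it. This proves (6).

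**The scheme.** Fix an integer $b\ge2$, and set

$$L=1+\lceil\log_b\tau\rceil,\qquad D_\ell=b^{\ell-1}/\Gamma\quad(0\le\ell\le L),$$

so that $D_L\ge T$. We sort the lines by their duration $u=t-s$. A line has level 1 if $u\le D_0$, and level $\ell\ge2$ if $D_{\ell-2}<u\le D_{\ell-1}$. Lines with $u>D_{L-1}$ are also given level $L$.

The *node* $\alpha=(\ell,j)$, with $0\le jD_\ell<T$, is the set of lines of level $\ell$ that start in $[jD_\ell,(j+1)D_\ell)$. Both kicks of such a line lie in the *window*

$$I_\alpha=[\,jD_\ell,\ (j+1)D_\ell+D_{\ell-1})\cap[0,T].$$

The parent of $(\ell,j)$ is $(\ell+1,\lfloor j/b\rfloor)$. The nodes form a tree with root $(L,0)$, and each has at most $b$ children. Every window is contained in the window of its parent.

The mass $\mu_\alpha=\int_\alpha|w|$ is at most $M_\ell=D_\ell\int k(u)\,du$, where the integral runs over the durations of level $\ell$. We have $M_1\le D_1\Gamma=1$. For $\ell\ge2$, the relation $D_\ell=b^2D_{\ell-2}$ bounds $M_\ell$ both by $b^2A$ and by $b^2\int u\,k(u)\,du$ over those durations. Hence

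$$\sum_\ell M_\ell\le1+b^2\min\{m,(L-1)A\}. \tag{10}$$

Each node of level $\ell$ carries a *digit* that takes

$$K_\ell=b\,n_\ell,\qquad n_\ell=\lfloor e^{1+4M_\ell}\rfloor$$

values. An *address* of a node is a choice of digits for that node and all its ancestors. For every node and every one of its addresses, we draw an independent Poisson set of lines from that node, with intensity $|w|$.

Call a node *open* at time $t$ if $t\in I_\alpha$. The ancestors of an open node are open. We store one vector for each choice of digits of the open nodes, starting from $\psi_0$, and apply three rules.

1. When a window $I_\alpha$ opens, multiply every vector by $e^{\mu_\alpha}$ and copy it once for each value of the new digit.
2. Evolve all vectors by (3), with the same noise $\gamma$. Each vector receives the kicks of the lines drawn for its addresses, and a phase $w/|w|$ for each line.
3. When a window closes, average the vectors over its digit.

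At time $T$ all windows close, and a single vector $\psi$ remains. No step refers to an earlier value of any vector.

**Result 1.** *For every system Hamiltonian and every coupling strength,*

$$\mathbb E[\psi\,|\,\gamma]=\phi_T(\gamma),\qquad \mathbb E\|\psi-\phi_T\|^2\le 1/b . \tag{11}$$

*The expected number of vector operations and the number of stored vectors are at most*

$$W=C\,b^4\,\tau^{\,2+\ln12/\ln b}\,\exp\!\big[8b^2\min\{m,\ A(1+\log_b\tau)\}\big], \tag{12}$$

*where $C$ is a numerical constant.*

To prove this, let $p$ be an assignment of digits to all nodes. Let $X_p$ be the union of the Poisson sets that it selects. For a set of lines $X$, let $\theta(X)$ be the product of their phases, and define

$$Y_p=e^{\int|w|}\,\theta(X_p)\,V_T[X_p].$$

A kick at time $t$ depends only on the digits of nodes open at $t$. A digit is therefore never used after its window closes. By linearity, $\psi$ is the uniform average of $Y_p$ over all $p$.

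If $X$ is a Poisson set of intensity $|w|$ on a region $\mathcal S$ of mass $\mu$, summing over the number of its points gives

$$\mathbb E_X\big[e^{\mu}\theta(X)V[J,X]\big]=(\mathcal E_{w1_{\mathcal S}}V)[J]. \tag{13}$$

Each $X_p$ is a Poisson set on all lines. Thus $\mathbb E[Y_p|\gamma]=\phi_T$, which is the first part of (11).

For the second part, regard $V_T[J]$ as an element of the Hilbert space of square-integrable functions of $\gamma$. In this norm, (6) says that $\sup_J\|(\mathcal E_wV_T)[J]\|\le1$.

Take two assignments $p$ and $p'$. Call a node *matched* if it has the same address in both. Let $\mathcal S$ be the union of the matched nodes, and let $\mu$ be its mass. The sets $X_p$ and $X_{p'}$ have a common part $X$ in $\mathcal S$ and are independent outside $\mathcal S$. Given $X$, equation (13) shows that $Y_p$ and $Y_{p'}$ both have the mean $e^\mu\theta(X)F[X]$, with

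$$F=\mathcal E_{w-w1_{\mathcal S}}V_T=\mathcal E_{-w1_{\mathcal S}}\,(\mathcal E_wV_T).$$

By (4) and (6), $\|F[X]\|\le e^\mu$. Consequently,

$$\mathbb E\langle Y_p,Y_{p'}\rangle=e^{2\mu}\,\mathbb E\|F[X]\|^2\le e^{4\mu}. \tag{14}$$

The bound involves only the mass of the shared lines. All other lines are resummed into a norm-preserving evolution.

It remains to average (14) over independent uniform $p$ and $p'$. A node is matched exactly when its parent is matched and its two digits agree. Let $Z_\alpha$ be the mean of $\exp(4\sum\mu_\beta)$, where $\beta$ runs over the matched nodes of the subtree rooted at $\alpha$, given that all proper ancestors of $\alpha$ are matched. Then

$$Z_\alpha=1-\frac1{K_\ell}+\frac{e^{4\mu_\alpha}}{K_\ell}\prod_{\beta\ \text{child of}\ \alpha}Z_\beta .$$

Suppose that $Z_\beta\le1+1/b$ for all children, which is vacuous at level 1. The product is then at most $e$, and

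$$Z_\alpha\le1+\frac{e^{1+4M_\ell}-1}{b\,n_\ell}\le1+\frac1b .$$

By induction this holds at the root, so $\mathbb E\|\psi\|^2\le1+1/b$. Subtracting $\mathbb E\|\phi_T\|^2=1$ completes the proof of (11).

We now count the operations. Let $N(t)$ be the number of vectors stored at time $t$. At most two windows of level $\ell$ are open at once, and two are open only if $t\bmod D_\ell<D_{\ell-1}$. This condition says that one particular base-$b$ digit of $t/D_0$ vanishes. For $t$ uniform in $[0,D_L)$, these digits are independent and uniform. Since $n_\ell\ge2$ and $3e^2/2<12$, the mean of $N(t)$ is at most

$$\bar N=\prod_\ell K_\ell\Big(1+\frac{K_\ell}{b}\Big)=\prod_\ell b\,n_\ell(1+n_\ell)\le(12b)^L e^{8\sum_\ell M_\ell}.$$

Windows open and close only at multiples of $D_0$ and at $T$. There are at most $b^L$ steps of length $D_0$. In each step a vector receives on average at most $2\Gamma D_0\le1$ kicks. The copies and averages at the ends of a step cost $O(N)$, because successive factors $K_\ell\ge2$ give a geometric sum.

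The total cost is therefore $O(b^L\bar N)$. Using (10) and $L\le2+\log_b\tau$, we obtain (12). The maximal number of vectors, at most $\prod_\ell K_\ell^2$, obeys the same bound. This proves Result 1.

For $b=2$, the bound (12) is polynomial in $\tau$ whenever $A$ is finite. If $m$ is finite, choosing $b$ of order $(\ln\tau)^{1/4}$ gives

$$W=\tau^{2+o(1)}$$

at every fixed coupling. At weak coupling, $\Gamma$ and $A$ are proportional to $\lambda^2$. On the relaxation scale $T=O(\lambda^{-2})$ the cost is then within a constant factor of that of a Markovian trajectory.

Two runs $\psi$ and $\psi'$ with the same noise and independent lines give

$$\rho(T)=\mathbb E\,|\psi\rangle\langle\psi'|$$

exactly. If a positive ensemble is preferred, let $\tilde\phi$ be the mean of $n$ runs with the same noise. By (11), $\mathbb E|\tilde\phi\rangle\langle\tilde\phi|-\rho(T)$ is a positive operator of trace at most $1/(bn)$, for every $T$ and $\lambda$.

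### 2.2. Generation of coloured noise

Result 1 controls the randomness of the kicks. It does not control the fluctuations of $\|\phi_T\|^2$ from one noise realisation to another, which can make any linear SSE expensive to average. The remedy is to draw $\gamma$ from its Gaussian law weighted by $\|\phi_T(\gamma)\|^2$. The nonlinear equation of [2] does this when $\phi_t$ is known exactly. We need a procedure that tolerates errors in $\phi_t$.

Let $\sigma=\sup_{a,t}\sigma_a$ and $\Omega=10(\sigma+\Gamma)$. For $0<\delta<1$, put $\Lambda=\Omega/(4\delta)$. An *estimate* of $\phi_t(\gamma)$ will mean the mean of $\lceil\delta^{-2}\rceil$ fresh runs of the scheme with final time $t$. Its mean square error under the Gaussian law of $\gamma$ is at most $\delta^2$.

Draw $\gamma$ according to (2), for instance by the Fourier method of [3] when the bath is stationary. Then let $t$ run from $0$ to $T$. For each $a$, at the events of a Poisson clock of rate $\Lambda$, propose the following change of the noise (skipping it if $\sigma_a=0$).

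Draw a complex number $\eta$ from $q(d\eta)=e^{-|\eta|^2/2}d^2\eta/2\pi$. With $z$ and $e$ as in (9), set $z'=z+\eta$ and $\gamma'=\gamma+\eta e$, and define

$$f=\phi_t(\gamma),\qquad g=e^{(|z|^2-|z'|^2)/2}\,\phi_t(\gamma'),\qquad \zeta=4\sigma_a(z+z'^*)\,e^{i\,\mathrm{Im}(zz'^*)},$$

$$R=\frac{\big[-\mathrm{Im}\,\zeta\langle f,S_ag\rangle\big]_+}{\|f\|^2}. \tag{15}$$

Here $[x]_+=\max(x,0)$, and $R=0$ if $f=0$. Compute $\tilde R$ from (15) with estimates $\tilde f$ and $\tilde g$ in place of $f$ and $g$. Replace $\gamma$ by $\gamma'$ with probability $\min(1,\tilde R/\Lambda)$.

At time $T$, compute one more estimate of $\phi_T(\gamma)$ and normalise it to a unit vector $\chi$. If the estimate vanishes, take any unit vector.

**Result 2.** *The normalised vector $\chi$ satisfies*

$$\big\|\,\mathbb E|\chi\rangle\langle\chi|-\rho(T)\big\|_1\le(12\,r\Omega T+2)\,\delta . \tag{16}$$

*A trace-norm error $\varepsilon$ therefore takes $O\big((1+r\Omega T)^4\varepsilon^{-3}W\big)$ vector operations per sample on average, independently of $d$.*

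We first show that the exact rates $R$ transport the weighted law correctly. In the rest of this proof, $\mathbb E$ refers to the Gaussian law of $\gamma$, the law $q$ of $\eta$, and the lines. The Bargmann reproducing formula gives

$$(z+\partial_z)\phi_t(z)=\int\nu(dz')\,(z+z'^*)\,e^{zz'^*}\phi_t(z').$$

Inserting it in (7), we find $\partial_t\|\phi_t\|^2=\sum_a\int\nu(dz')\,j_a(z,z')$, where

$$j_a(z,z')=2\sigma_a\,\mathrm{Im}\big[(z+z'^*)\,e^{zz'^*}\langle\phi_t(z),S_a\phi_t(z')\rangle\big].$$

This flux is antisymmetric in $z$ and $z'$. Since $2\,\mathrm{Re}(zz'^*)=|z|^2+|z'|^2-|\eta|^2$, we also have

$$j_a\,\nu(dz')=\mathrm{Im}[\zeta\langle f,S_ag\rangle]\,q(d\eta).$$

Write $j_a(z,z')=[-j_a(z',z)]_+-[-j_a(z,z')]_+$, and exchange $z$ and $z'$ in the first term. For every bounded function $G$ of the noise, this yields

$$\frac d{dt}\mathbb E\big[\|\phi_t\|^2G\big]=\sum_a\mathbb E\big[\|f\|^2R\,\big(G(\gamma')-G(\gamma)\big)\big]. \tag{17}$$

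Next we bound some moments. Translating $z$ shows that, for non-negative $G$,

$$\mathbb E\big[e^{|z|^2-|z'|^2}G(\gamma',\eta)\big]=\mathbb E\,G(\gamma,\eta). \tag{18}$$

Hence $\mathbb E\|\tilde g-g\|^2\le\delta^2$, just as $\mathbb E\|\tilde f-f\|^2\le\delta^2$. The adjointness of $z$ and $\partial_z$, together with (6) and (8), gives

$$\sigma_a^2\,\mathbb E\big[|z|^2\|\phi_t\|^2\big]=\sigma_a^2+\mathbb E\|\mathcal D_a\phi_t\|^2\le\sigma^2+\Gamma^2 .$$

Now $z+z'^*=2\,\mathrm{Re}\,z+\eta^*=2\,\mathrm{Re}\,z'-\eta$, and $\eta$ is centred with $\mathbb E|\eta|^2=2$. With (18) we obtain

$$\mathbb E\big[|\zeta|^2\|f\|^2\big]=\mathbb E\big[|\zeta|^2\|g\|^2\big]\le64(\sigma^2+\Gamma^2)+32\sigma^2\le\Omega^2. \tag{19}$$

We can now compare $R$ with the rate $\min(\Lambda,\tilde R)$ that the procedure uses. Capping $R$ at $\Lambda$ changes it by $[R-\Lambda]_+\le R^2/4\Lambda$, and $\|f\|^2R^2\le|\zeta|^2\|g\|^2$.

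For the difference between the two capped rates there are two cases. If $\|\tilde f-f\|>\|f\|/2$, then $\|f\|^2$ times this difference is at most $4\Lambda\|\tilde f-f\|^2$. Otherwise, for $f\neq0$, we have $\|\tilde f\|\ge\|f\|/2$. The identity

$$\Big\|\frac f{\|f\|^2}-\frac{\tilde f}{\|\tilde f\|^2}\Big\|=\frac{\|f-\tilde f\|}{\|f\|\,\|\tilde f\|}$$

then gives

$$\|f\|^2|R-\tilde R|\le2|\zeta|\big(\|\tilde f-f\|\,\|g\|+\|f\|\,\|\tilde g-g\|\big).$$

Adding the three contributions, and using (19) and the Cauchy–Schwarz inequality, we arrive at

$$\mathbb E\big[\|f\|^2\,|R-\min(\Lambda,\tilde R)|\big]\le\frac{\Omega^2}{4\Lambda}+4\Lambda\delta^2+4\Omega\delta=6\Omega\delta . \tag{20}$$

Finally, fix an observable $O$ with $\|O\|\le1$. Let $G_t(\gamma)$ be the expected value of $\langle\chi|O|\chi\rangle$ when the procedure is continued from the noise $\gamma$ at time $t$. Then $|G_t|\le1$. The procedure is a Markov jump process with bounded rates, so $G_t$ obeys its backward equation. Combining that equation with (17) and (20) gives

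$$\Big|\frac d{dt}\mathbb E\big[\|\phi_t\|^2G_t\big]\Big|\le12\,r\Omega\delta .$$

At $t=0$ the expectation is the mean output of the procedure. At $t=T$ we compare it with (5). The trace distance between the normalised projectors onto $f$ and $\tilde f$ is at most $2\|\tilde f-f\|/\|f\|$. The expectation therefore differs from $\mathrm{Tr}[O\rho(T)]$ by at most $2\,\mathbb E[\|f\|\,\|\tilde f-f\|]\le2\delta$. This proves (16).

On average there are $r\Lambda T$ proposals, each requiring two estimates, which gives the stated cost.

Because $\chi$ is normalised, $O(\varepsilon^{-2})$ samples determine any expectation value to accuracy $\varepsilon\|O\|$ with high probability. Each estimate is a time-local calculation, but it has to be restarted from time zero after a proposal.

### 2.3. Thermal relaxation of a few-level system

When $d$ is small, it is cheaper to apply the same scheme to matrices, and the noise can be dropped. Each kick now multiplies a matrix $\varrho$ by $S_a$, either from the left or from the right. Between kicks, $\dot\varrho=-i[H,\varrho]$. There are four kinds of line, with the following weights.

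| Earlier kick | Later kick | Weight |
|---|---|---|
| left | left | $-c_{aa'}(t,s)$ |
| right | right | $-c^*_{aa'}(t,s)$ |
| left | right | $c_{aa'}(t,s)$ |
| right | left | $c^*_{aa'}(t,s)$ |

The envelope is accordingly $4k$.

**Result 3.** *Started from $|\psi_0\rangle\langle\psi_0|$, the scheme returns a matrix $\varrho$ such that, for every observable $O$,*

$$\mathbb E\,\varrho=\rho(T),\qquad \mathbb E\,|\mathrm{Tr}(O\varrho)|^2\le\tfrac32\|O\|^2 .$$

*The expected number of matrix operations is given by (12), with $4k$ in place of $k$.*

For the proof, let $\varrho[J]$ be the final matrix for a list $J$ with left kicks $J_{\rm L}$ and right kicks $J_{\rm R}$. The Wick expansion that gave (5) also gives

$$(\mathcal E_w\varrho)[J]=\mathbb E\,|\phi_T[J_{\rm L}]\rangle\langle\phi_T[J_{\rm R}]| . \tag{21}$$

By (6) and the Cauchy–Schwarz inequality, this operator has trace norm at most 1. Thus $V[J]=\mathrm{Tr}(O\varrho[J])/\|O\|$ satisfies $\sup_J|(\mathcal E_wV)[J]|\le1$. This is the only dynamical input to (14), and the rest of the proof of Result 1 applies unchanged.

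For finite $m$, an observable is therefore obtained to accuracy $\varepsilon$ with $\tau^{2+o(1)}\varepsilon^{-2}$ matrix operations, and there is no systematic error.

These operation counts translate into polynomial running times. Equations (4) and (21) show that replacing $c$ by $\tilde c$ changes $\rho(T)$ in trace norm by at most

$$\exp\Big(4\sum_{a,a'}\iint_{s<t}|c_{aa'}-\tilde c_{aa'}|\Big)-1,$$

a bound of the type given in [20]. For Lipschitz $c$, we may thus freeze $B_a(t)$ on a grid of spacing proportional to $\varepsilon/T^2$. This changes $\Gamma T$, $A$ and $m$ by $O(\varepsilon)$. The noise becomes a finite Gaussian vector, and the masses $\mu_\alpha$ become finite sums. For piecewise constant $H$, each propagation is a product of exponentials, which Taylor series evaluate to exponential accuracy with polynomially many applications of $H$ and $S_a$.

It remains to check the decay condition for thermal baths. The cavity spectra of [3] have the form

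$$C(\omega)=\int dt\,c(t)\,e^{-i\omega t}=\frac{\omega}{e^{\beta\omega}-1}\,F(\omega). \tag{22}$$

Below the cutoff, $F$ is constant in one dimension and proportional to $\omega^2$ in three. We replace the sharp cutoff used there by an even, smooth one of compact support. This preserves detailed balance and can leave $C$ unchanged at all transition frequencies of the system.

At any non-zero temperature, $C$ is then smooth and compactly supported. Hence $m$ is finite and $W=\tau^{2+o(1)}$.

A polynomial bound also holds uniformly down to zero temperature. The first factor in (22) is convex, with slope between $-1$ and $0$, and is bounded by $|\omega|+1/\beta$. The total variation $\mathcal V$ of $C'$ therefore stays bounded as $\beta\to\infty$. Two integrations by parts give

$$|c(u)|\le\frac{\mathcal V}{2\pi u^2},\qquad A\le\frac{\mathcal V}{2\pi}.$$

The same argument covers the usual exponential cutoff $e^{-|\omega|/\omega_c}$.

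The relaxation of the three-level system of [3], with such a cutoff, can thus be followed at any coupling in polynomial time. The result includes all coupling-induced corrections to the Gibbs populations.

The exponent 2 in the decay condition cannot be lowered, unless quantum computers can be simulated efficiently.

**Result 4.** *Fix $0<\kappa<1$. Consider a driven eight-level system with $\|H(t)\|\le\pi$, coupled through a single operator to a stationary oscillator bath at zero temperature. Suppose that $|c(u)|\le(1+u)^{-2+\kappa}$ for $0\le u\le T$. An algorithm that estimates its populations at time $T$ to within $1/10$ in time $\mathrm{poly}(T)$ would simulate every quantum circuit in polynomial time.*

The proof is in the appendix. For $\kappa=0$, Result 3 provides such an algorithm. Related hardness results for other impurity problems are given in [12].

## 3. Application to energy transport

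We return to the transport problem of [3]. A chain of $n$ spins with Hamiltonian

$$H=\frac h2\sum_{i=1}^n\sigma_z^{(i)}+J_{\rm ex}\sum_{i=1}^{n-1}\vec\sigma^{(i)}\cdot\vec\sigma^{(i+1)}$$

is coupled by $\sigma_x^{(1)}$ and $\sigma_x^{(n)}$ to two independent baths. Their spectra have the form (22), with smooth cutoffs and different inverse temperatures.

Let $H_{\le i}$ collect the terms of $H$ supported on the first $i$ spins. The energy current from this part into the rest of the chain is the commutator $\mathrm i[H_{\le i},H]$. It acts on at most three spins, so its norm is bounded independently of $n$.

Here $r=2$, and $\Gamma$, $A$, $m$ and $\sigma$ depend only on the baths. At non-zero temperatures, Result 2 gives the current at time $T\ge1$ to accuracy $\varepsilon$ with

$$T^{6+o(1)}\,\varepsilon^{-5}$$

vector operations, for any length of the chain. Applying $H$ to a vector takes $O(n2^n)$ arithmetic operations. Time and memory are therefore

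$$2^n\,\mathrm{poly}(n,T,1/\varepsilon)$$

at every fixed coupling, whereas merely storing the density operator requires $4^n$ numbers. The Hamiltonian is never diagonalised.

The linear scaling with the number of states that motivated the TCLSSE is thus retained. The current is now that of the full system–bath model, with a proven error bound, rather than that of its second-order approximation.

## 4. Conclusions

We have replaced the memory operator of the TCLSSE by random kicks that are averaged on a tree of overlapping time windows. The resulting scheme is local in time and exact, and its second moment is bounded at all times and couplings. Combined with a jump process for the noise, it simulates Gaussian baths with $t^{-2}$ memory using polynomially many wave-function operations. For small systems it gives unbiased expectation values with bounded variance. No slower power law suffices as a general condition, unless quantum circuits are classically tractable.

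The results have limits. They concern factorised initial states and bounded coupling operators, and the algorithms are randomised. Sharp cutoffs and sub-Ohmic spectra violate the decay condition; for these, the quasi-polynomial bound of [12] remains the best known to us. The constant in (12) grows exponentially with $m$, and the exponents in Result 2 are large. We have not tested the scheme numerically and make no claim about its practical speed.

## Appendix. Slower decay of the bath correlation function

We prove Result 4, using transfer pulses of the kind familiar from trapped-ion computing [21]. Take a circuit of $G$ two-qubit gates on $n\le2G$ qubits, whose last gate acts on the output qubit.

The bath consists of $n$ modes in their vacuum, with frequencies $\omega_j=1+j/n$ and coupling operator $B=g\sum_j(a_j+a_j^\dagger)$, where $g\le1$. Qubit $j$ is stored in the two lowest states of mode $j$. The system consists of three qubits: a port, on which $S=\sigma_x$ acts, and two registers.

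A *pulse* on mode $j$ sets $H=\omega_j|1\rangle\langle1|$ on the port for a time $\pi/2g$. In the interaction picture the coupling is then $H_0+H_1(t)$, with

$$H_0=g(\sigma_+a_j+\sigma_-a_j^\dagger).$$

The remainder $H_1$ is a sum of $O(n)$ terms of amplitude $g$, oscillating with frequencies of modulus at least $1/n$. The evolution under $H_0$ fixes $|0,0\rangle$ and exchanges $|1,0\rangle$ with $|0,1\rangle$, up to known phases.

To apply a gate, we move its two qubits in turn through the port into the registers, act there, and move them back. Before each pulse either the port or the mode is empty, so $|1,1\rangle$ never occurs. The known phases are compensated in the register gates. After the last gate we leave the output in a register.

Each gate takes at most four pulses and five operations on the system alone. Each of the latter takes unit time with $\|H\|\le\pi$. Hence $T\le12G/g$.

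The ideal state $\Psi(t)$ has at most one quantum in each mode. Neglecting the coupling during an operation on the system therefore causes an error $O(gn)$.

During a pulse, let $U(t)$ be the true propagator from time $t$ to the end of the pulse. By Duhamel's formula, the error is the norm of $\int UH_1\Psi\,dt$. Let $\bar H_1$ be the termwise antiderivative of $H_1$. Integration by parts gives

$$\int UH_1\Psi\,dt=\big[U\bar H_1\Psi\big]-i\int U\big[(H_0+H_1)\bar H_1-\bar H_1H_0\big]\Psi\,dt .$$

On vectors with a bounded number of quanta per mode, $H_0$ and $H_1$ are $O(gn)$, and $\bar H_1$ is $O(gn^2)$. The boundary term is thus $O(gn^2)$. The integrand is $O(g^2n^3)$ over a time $\pi/2g$. The error of the whole circuit is consequently $O(gG^4)$.

Finally, $|c(u)|\le ng^2\le2Gg^2$ and $1+T\le13G/g$. The required decay bound holds on $[0,T]$ as soon as $338\,G^3g^\kappa\le1$. An inverse-polynomial $g$ satisfies this condition and makes the error in the output probability smaller than $1/100$, with $T=\mathrm{poly}(G)$. An estimate of the register population to within $1/10$ then distinguishes acceptance probabilities above $2/3$ from those below $1/3$.
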